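\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Stab{\operatorname{Stab}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}{Conjecture}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On induced subgraphs of $H(n,3)$ with bounded maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Potechin and Tsang proved that a subset of the Hamming graph $H(n,3)$ which induces maximum degree $1$ and meets every line in some fixed direction has at most $3^{n-1}+81$ points. They asked what happens for larger degrees. We show that if $U\subseteq\Z_3^n$ induces maximum degree at most $d$, where $1\le d\le n$, then
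\begin{enumerate}
\item $|U|\le 3^{n-1}+2\,(3-2^{-O(d)})^n$.
\item $|U|\le 3^{n-1}\big(1+O(e^{-c\log^2(n/d)})\big)$ for an absolute constant $c>0$.
\item If $U$ meets every line in some fixed direction, then $|U|\le 3^{n-1}\big(1+6e^{-\Omega((n/d)^{1/18})}\big)$.
\end{enumerate}
The first two bounds need no hypothesis besides the degree. For general $d$, the best previous bound was $3^{n-1}(1+O(d/n))$.
\end{abstract}

\section{Introduction}

Huang \cite{Huang} proved the Sensitivity Conjecture by showing that a set of vertices of the Boolean hypercube which is larger than every independent set induces a vertex of degree at least $\sqrt n$. The Hamming graph $H(n,3)$ behaves differently. Its independence number is $3^{n-1}$, yet it has an induced matching on $3^{n-1}+1$ vertices \cite{GK,Tandya}.

Potechin and Tsang \cite{PT} studied how far one can go past $3^{n-1}$. Call $U\subseteq\Z_3^n$ \emph{$i$-saturated} if it meets every line in direction $i$. Their main theorem says that an $i$-saturated set inducing maximum degree $1$ has at most $3^{n-1}+81$ points. They also found such sets with $3^{n-1}+18$ points for $n\ge6$. For maximum degree $d$ they constructed sets with $3^{n-1}+3^{\lfloor (d-1)n/d\rfloor}$ points, and they raised the following question \cite[Question 2]{PT}.

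\begin{Question}
How large can $U\subseteq\Z_3^n$ be if it induces a subgraph of $H(n,3)$ of maximum degree at most $d$?
\end{Question}

Asensio, Filmus, Garc\'ia-Marco and Knauer \cite{AFGK} showed that a set of density $\frac13+\epsilon$ induces a vertex of degree $\Omega(\epsilon n)$, while maximum degree $O(n/\log(1/\epsilon))$ can be attained. They proved this for every alphabet and asked for the exponential gap between the two bounds to be closed. Popova \cite{Popova} determined the least possible \emph{average} degree of a subset of $H(n,3)$ of each size. For $d<n$ her result gives
\begin{equation}\label{eq:old}
|U|\le 3^{n-1}\Big(1+\frac d{2n-d}\Big).
\end{equation}

\begin{remark}
We know of no bound better than \eqref{eq:old} for general $d$. Since Popova's result is exact, \eqref{eq:old} cannot be improved by an argument that uses only the average degree of $U$.
\end{remark}

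\subsection{Our Results}

We say that $U$ has \emph{induced degree at most $d$} if the subgraph it induces has maximum degree at most $d$. Our first result allows any degree and drops the saturation hypothesis.

\begin{Thm}\label{thm:fixed}
There is an absolute constant $C$ such that for all $n,d\ge1$, every $U\subseteq\Z_3^n$ of induced degree at most $d$ satisfies
\[
|U|\le 3^{n-1}+2\,(3-2^{-Cd})^n .
\]
\end{Thm}

Thus, for each fixed $d\ge2$, the largest possible value of $|U|-3^{n-1}$ lies between two exponentials whose bases are strictly between $1$ and $3$. The next theorem covers degrees up to $n$.

\begin{Thm}\label{thm:uniform}
There are absolute constants $C,c>0$ such that for $1\le d\le n$, every $U\subseteq\Z_3^n$ of induced degree at most $d$ satisfies
\[
|U|\le 3^{n-1}\big(1+Ce^{-c\log^2(n/d)}\big).
\]
\end{Thm}

Under the hypothesis of the theorem of Potechin and Tsang, we obtain a much faster decay in $n/d$.

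\begin{Thm}\label{thm:sat}
Let $n,d\ge1$. If $U\subseteq\Z_3^n$ is $i$-saturated for some $i$ and has induced degree at most $d$, then
\[
|U|\le 3^{n-1}\Big(1+6\exp\Big(-\frac1{18}\Big(\frac{n-1}d\Big)^{1/18}\Big)\Big).
\]
\end{Thm}

The construction of \cite{PT} can be taken to be saturated, so the exponent in Theorem \ref{thm:sat} is optimal up to a polynomial. Solving the last two bounds for $d$ gives the following.

\begin{Cor}
Let $0<\epsilon\le\frac12$ and $|U|\ge(\frac13+\epsilon)3^n$. Then $U$ induces a vertex of degree at least $n\,e^{-O(\sqrt{\log(1/\epsilon)})}$. If $U$ is $i$-saturated, it induces a vertex of degree at least $(n-1)/(18\ln(2/\epsilon))^{18}$.
\end{Cor}

For the ternary alphabet, this narrows the gap in \cite{AFGK} for all sets and reduces it to a polynomial gap for saturated sets. We do not close it. Also, for saturated sets with $d=1$, the bound of \cite{PT} remains stronger than ours. We have made no effort to optimize constants.

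\subsection{Organization}

Section \ref{sec:pre} fixes notation. In Section \ref{sec:popular} we show that a large set of small induced degree has many edges in a single direction, unless it has no edges at all. Section \ref{sec:lower} recalls the lower bound. Theorems \ref{thm:fixed} and \ref{thm:uniform} are proved in Section \ref{sec:upper}. Theorem \ref{thm:sat} is proved in Section \ref{sec:sat}, which does not depend on Sections \ref{sec:popular} and \ref{sec:upper}.

\section{Preliminaries}\label{sec:pre}

\begin{Def}[Lines and subcubes]
Two points of $\Z_3^n$ are adjacent in $H(n,3)$ if their Hamming distance $d_H$ is $1$. A \emph{$j$-line} is a set $\{x,x+e_j,x-e_j\}$, and a \emph{$j$-edge} is a pair of points on a $j$-line. For $R\subseteq[n]$, let $\Z_3^R$ be the group of vectors supported on $R$. A \emph{subcube} is a set $x+\Z_3^R$. We identify it with $H(|R|,3)$.
\end{Def}

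\begin{Def}[Excess and edge densities]
Let $U\subseteq\Z_3^n$. An \emph{edge of $U$} is an edge with both ends in $U$. Let $\deg_U(x)$ be the number of edges of $U$ at $x$, which is $0$ for $x\notin U$. A line is \emph{good} if it contains exactly one point of $U$. We define
\begin{enumerate}
\item $\delta(U)=|U|/3^{n-1}-1$. Note that $\delta(U)\le2$.
\item $\varepsilon_j(U)$ to be the number of $j$-edges of $U$ divided by $3^{n-1}$.
\item $I(U)=\sum_j\varepsilon_j(U)=\frac32\,\E_x[\deg_U(x)]$, where $x$ is uniform in $\Z_3^n$.
\item $\beta_j(U)$ to be the fraction of $j$-lines which are not good.
\end{enumerate}
We omit $U$ when it is clear.
\end{Def}

\begin{Prop}\label{prop:lines}
For every $j$ we have $\delta\le\varepsilon_j$. If $\delta\ge0$, then $\beta_j\le2\varepsilon_j$.
\end{Prop}

\begin{proof}
Let $f_s$ be the fraction of $j$-lines containing $s$ points of $U$. Then $\delta=f_2+2f_3-f_0$ and $\varepsilon_j=f_2+3f_3$, which gives the first claim. If $\delta\ge0$, then $\beta_j=f_0+f_2+f_3\le2f_2+3f_3\le2\varepsilon_j$.
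\end{proof}

\subsection{Small-set expansion}

For $W\subseteq\Z_3^N$, let $\mu(W)=|W|/3^N$. For $\sigma\in[0,1]$, let $\Stab_\sigma(W)=\Pr[z\in W,\ z'\in W]$. Here $z$ is uniform, and $z'$ is obtained by independently replacing each coordinate of $z$, with probability $1-\sigma$, by a uniform value.

\begin{Lemma}\label{lem:sse}
For $0<p\le\frac12$ we have $\Stab_{1-p}(W)\le\mu(W)^{1+p/4}$.
\end{Lemma}

\begin{proof}
We use the General Hypercontractivity Theorem \cite[Chapter 10]{OD}. On a product of finite probability spaces whose atoms have probability at least $\lambda$, it states that the noise operator satisfies $\|T_\rho f\|_2\le\|f\|_{q/(q-1)}$ for $q>2$ and $0\le\rho\le(q-1)^{-1/2}\lambda^{1/2-1/q}$. Take $q=4$, $\lambda=\frac13$ and $f=1_W$. This gives $\Stab_{\sigma_0}(W)\le\mu(W)^{3/2}$ for $\sigma_0=3^{-3/2}$.

By Fourier expansion, $\Stab_\sigma(W)=\sum_kw_k\sigma^k$, where $w_k\ge0$ and $\sum_kw_k=\mu(W)$. Write $1-p=\sigma_0^\gamma$, so that $p/2\le\gamma\le1$. H\"older's inequality gives
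\[
\Stab_{1-p}(W)\le\mu(W)^{1-\gamma}\Stab_{\sigma_0}(W)^\gamma\le\mu(W)^{1+\gamma/2}.\qedhere
\]
\end{proof}

\subsection{Colorings and saturated sets}

\begin{Def}[Colorings]
A \emph{coloring} is a map $g:\Z_3^N\to\Z_3$. It has \emph{defect at most $d$} if every point lies on at most $d$ monochromatic edges. A line is \emph{rainbow} if it receives all three colors. We say that $g$ is \emph{linear} on $y+\Z_3^R$ if there is $b\in\{\pm1\}^R$ with $g(y+w)=g(y)+b\cdot w$ for all $w\in\Z_3^R$. We call $b_j$ the \emph{slope} in direction $j$.
\end{Def}

A line which is not rainbow contains a monochromatic edge. On a rainbow line, $g$ is linear. If two adjacent parallel lines are rainbow with opposite slopes, then one of the three edges between them is monochromatic, since the difference of the colors takes all three values.

As in \cite{PT}, we study a saturated set by collapsing the saturated direction.

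\begin{Prop}\label{prop:collapse}
Let $U\subseteq\Z_3\times\Z_3^N$ be $1$-saturated with induced degree at most $d$. Then there is a coloring $g$ of $\Z_3^N$ of defect at most $d$ such that $|U|\le3^N+2|P|$, where $P$ is the set of points lying on at most $d$ rainbow lines.
\end{Prop}

\begin{proof}
For each $x$ choose $g(x)$ with $(g(x),x)\in U$. Monochromatic edges give edges of $U$, so the defect is at most $d$. Suppose that $(c,x)\in U$ for some $c\ne g(x)$. Each rainbow line through $x$ contains a point $y$ of color $c$, and $(c,y)$ is a neighbor of $(c,x)$ in $U$. Hence $x\in P$. So $U$ has one point over each $x\notin P$ and at most three over each $x\in P$.
\end{proof}

\section{Popular Directions}\label{sec:popular}

The canonical sets of \cite{PT} have a \emph{popular direction}, which carries a constant fraction of their edges. In this section we prove that something similar holds for all large sets of small degree. Put $C_1=2^{17}$.

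\begin{Def}[Light sets]
An edge of $U$ is \emph{$D$-light} if both of its ends have degree at most $D$ in $U$. The set $U$ is \emph{$D$-light} if at least half of its edges are.
\end{Def}

\begin{Thm}\label{thm:popular}
Let $D\ge1$. If $U\subseteq\Z_3^n$ is $D$-light, has an edge, and satisfies $|U|\ge3^{n-1}$, then $\varepsilon_j(U)\ge2^{-C_1D}$ for some $j$.
\end{Thm}

The proof combines a linearity test, in the spirit of Blum, Luby and Rubinfeld \cite{BLR}, with the use of hypercontractivity introduced by Kahn, Kalai and Linial \cite{KKL}.

\subsection{A progression test}

An affine hyperplane never contains exactly two terms of a three-term progression. The next lemma shows that a set whose lines are mostly good rarely does.

\begin{Lemma}\label{lem:test}
Let $U\subseteq\Z_3^n$ and $R\subseteq[n]$. Choose $x\in\Z_3^n$ and $u\in\Z_3^R$ uniformly and independently. Let $\pi(R)$ be the probability that exactly two terms of the triple $(x-u,x,x+u)$ lie in $U$. Then $\pi(R)\le3\sum_{j\in R}\beta_j$.
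\end{Lemma}

\begin{proof}
Since $\pi(\emptyset)=0$, it suffices to show that $\pi(R\cup\{j\})\le\pi(R)+3\beta_j$ for $j\notin R$. In both experiments, condition on the coordinates of $x$ and $u$ other than the $j$-th. This determines three $j$-lines, each of which is uniformly distributed. So all three are good except with probability at most $3\beta_j$.

Suppose they are good, and let $t_1,t_2,t_3$ be the $j$-th coordinates of their points in $U$. Let $(a_1,a_2,a_3)$ be the $j$-th coordinates of the progression. In the experiment for $R$, this is a uniform constant triple. In the experiment for $R\cup\{j\}$, it is a uniform triple with sum $0$. We compare the probabilities that $a_s=t_s$ holds for exactly two indices $s$.
\begin{enumerate}
\item If $t_1+t_2+t_3=0$, then two equalities force the third, so both probabilities are $0$.
\item Otherwise exactly two of the $t_s$ are equal, so the first probability is $\frac13$. Each pair of indices determines one of the nine triples with sum $0$, and that triple fails the remaining equality. So the second probability is $\frac39$.
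\end{enumerate}
The probabilities agree in both cases, and the lemma follows.
\end{proof}

\subsection{Existence of a popular direction}

\begin{proof}[Proof of Theorem \ref{thm:popular}]
If $n<432D$, then a single edge gives $\varepsilon_j\ge3^{-n}\ge2^{-C_1D}$. So assume $n\ge432D$. After permuting coordinates, we may assume $\varepsilon_1\le I/n$.

Index the $1$-lines by $\Omega=\Z_3^{n-1}$. If the line over $z\in\Omega$ is good, let $t(z)$ be the first coordinate of its point in $U$. For $j\ge2$, let $W_j$ be the set of $z\in\Omega$ such that the line over $z$ contains an end of a $j$-edge of $U$. Then $\mu(W_j)\le2\varepsilon_j$. We will show that the sets $W_j$ are, on average, stable under noise.

Put $p=1/(5184D)$. Let $R$ contain each of $2,\dots,n$ independently with probability $p$, and choose $u,v\in\Z_3^R$ uniformly and independently. Call $z\in\Omega$ \emph{regular} if the nine lines over the points $z+c_1u+c_2v$ are good and the map
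\[
(c_1,c_2)\mapsto t(z+c_1u+c_2v)
\]
sums to zero on each of the twelve affine lines of $\Z_3^2$. In that case the map is affine.

\medskip\noindent\emph{Most points are regular.}
Fix $R$ and let $z$ be uniform. Suppose the lines over $z-u$, $z$, $z+u$ are good and their $t$-values have nonzero sum. Then exactly two of these values are equal. So for one of the three values of $c$, exactly two of $(c,z-u)$, $(c,z)$, $(c,z+u)$ lie in $U$. By Lemma \ref{lem:test}, this situation has probability at most $9\sum_{j\in R}\beta_j$.

Each of the twelve affine lines gives a progression with this same distribution. Averaging over $R$ and applying Proposition \ref{prop:lines}, we get
\[
\Pr[z\text{ is not regular}]\le9\beta_1+108p\sum_j\beta_j\le\frac{18I}n+216pI\le\frac I{12D}.
\]
There are at least $3^{n-1}I/2$ edges which are $D$-light, and at most $3D$ of them have an end over any given $z$. Call an edge of $U$ \emph{regular} if both of its ends lie over regular points. The expected number of regular edges is then at least
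\begin{equation}\label{eq:regular}
3^{n-1}\Big(\frac I2-3D\cdot\frac I{12D}\Big)=3^{n-1}\,\frac I4 .
\end{equation}
No regular edge is a $1$-edge, because the line over a regular point is good.

\medskip\noindent\emph{Regular edges recur.}
Take a regular $j$-edge with ends over $z$ and $z'$. Then $t(z)=t(z')$, so
\[
(c_1,c_2)\mapsto t(z+c_1u+c_2v)-t(z'+c_1u+c_2v)
\]
is a linear map from $\Z_3^2$ to $\Z_3$. It has a nontrivial kernel. Hence $t(z+w)=t(z'+w)$ for some $w\in\{u,v,u+v,u-v\}$. The points of $U$ over $z+w$ and $z'+w$ form a $j$-edge, so $z$, $z'$, $z+w$ and $z'+w$ all lie in $W_j$.

Each edge has two ends, and at most two $j$-edges have an end over a given regular point. So the number of regular $j$-edges is at most the number of $z\in W_j$ such that $z+w\in W_j$ for one of the four vectors $w$. Each of these vectors is distributed as $u$. Comparing with \eqref{eq:regular} and applying Lemma \ref{lem:sse}, we obtain
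\[
\frac I4\le4\sum_{j\ge2}\Stab_{1-p}(W_j)\le4\sum_{j\ge2}\mu(W_j)^{1+p/4}\le8I\,\max_j\mu(W_j)^{p/4}.
\]
Since $I>0$, some $j$ has $\mu(W_j)\ge32^{-4/p}=2^{-103680D}$. For this $j$ we have $\varepsilon_j\ge\mu(W_j)/2\ge2^{-C_1D}$.
\end{proof}

\begin{remark}
The exponential dependence on $D$ is necessary. Take a maximum independent set of $H(D+1,3)$ and move one of its points to an adjacent position. The resulting set has $3^D$ points and induced degree $D$, and it has at most one edge in each direction. So $\varepsilon_j\le3^{-D}$ for all $j$.
\end{remark}

\section{Size lower bound}\label{sec:lower}

For comparison we recall the bound of \cite{PT}, using the lifting argument of \cite{AFGK}. We only add the observation that the example is saturated.

\begin{Prop}\label{prop:lower}
For all $n,d\ge1$ there is a $1$-saturated set $U\subseteq\Z_3^n$ of induced degree at most $d$ with $|U|=3^{n-1}+3^{n-\lceil n/d\rceil}$.
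\end{Prop}

\begin{proof}
Let $m=\lceil n/d\rceil$. By \cite[Section 3.1]{PT}, there is a $1$-saturated set $D_m\subseteq\Z_3^m$ of size $3^{m-1}+1$ and induced degree $1$. Split $[n]$ into $m$ nonempty blocks of size at most $d$, with $1$ in the first block. Let $U$ be the preimage of $D_m$ under the map which sums the coordinates in each block.

This map is $3^{n-m}$-to-one, which gives the size of $U$. It sends a line whose direction lies in block $s$ bijectively onto an $s$-line. Hence $U$ is $1$-saturated, and each point of $U$ has at most $d$ neighbors in $U$.
\end{proof}

\section{Size upper bound}\label{sec:upper}

\subsection{Proof strategy}

A set with $\delta>0$ has an edge, so Theorem \ref{thm:popular} gives it a popular direction. We cut the cube into three slices along this direction. On average, the cut preserves $\delta$ and lowers $I$ by a definite amount. Since $I$ is bounded in every subcube, few slices can keep a positive excess through many cuts. The same greedy splitting on influential coordinates is used for decision trees, for instance in \cite{AA}.

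To handle large $d$, we first pass to a random subcube, in which most degrees are small. We therefore prove an inequality which allows a few vertices of large degree.

\subsection{An inequality for arbitrary sets}

Put $\Lambda=2^{C_1+4}$. For an integer $D\ge1$ define
\[
\theta_D=1-\frac{2^{-C_1D}}{5D},\qquad
H_D(U)=\E_x\big[\Lambda^{\deg_U(x)}\,1_{\{\deg_U(x)>D\}}\big].
\]

\begin{Thm}\label{thm:master}
For all $n\ge0$, all $D\ge1$ and all $U\subseteq\Z_3^n$,
\[
\delta(U)\le\Big(2+\frac{I(U)}D\Big)\theta_D^{\,n}+H_D(U).
\]
\end{Thm}

\begin{proof}
We use induction on $n$. The case $n=0$ holds because $\delta\le2$. Let $n\ge1$. We may assume $\delta>0$, so $U$ has an edge by Proposition \ref{prop:lines}. There are two cases.

\medskip\noindent\textbf{Case 1: $U$ is not $D$-light.}
Let $D'>D$ be the least integer such that $U$ is $D'$-light. Theorem \ref{thm:popular} gives $I\ge2^{-C_1D'}$. By the minimality of $D'$, more than half of the edges have an end of degree at least $D'$. Therefore
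\[
3\,\E_x\big[\deg_U(x)\,1_{\{\deg_U(x)\ge D'\}}\big]\ge\frac I2\ge\frac{2^{-C_1D'}}2 .
\]
Since $\Lambda^s/s$ increases for $s\ge1$, it follows that
\[
H_D(U)\ge\frac{\Lambda^{D'}}{D'}\cdot\frac{2^{-C_1D'}}6=\frac{16^{D'}}{6D'}\ge2\ge\delta .
\]

\medskip\noindent\textbf{Case 2: $U$ is $D$-light.}
At most $3^nD/2$ edges are $D$-light, so $I\le3D$. By Theorem \ref{thm:popular}, some $j$ has $\varepsilon_j\ge2^{-C_1D}$. Let $U_0,U_1,U_2\subseteq\Z_3^{n-1}$ be the slices of $U$ obtained by fixing coordinate $j$. Averaging over these three slices,
\begin{enumerate}
\item the mean of $\delta(U_c)$ is $\delta$;
\item the mean of $I(U_c)$ is $I-\varepsilon_j$;
\item the mean of $H_D(U_c)$ is at most $H_D(U)$, because degrees do not increase in a slice.
\end{enumerate}
The inductive hypothesis now gives
\[
\delta\le\Big(2+\frac{I-\varepsilon_j}D\Big)\theta_D^{\,n-1}+H_D(U).
\]
Since $2+I/D\le5$, we have
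\[
2+\frac{I-\varepsilon_j}D\le\Big(2+\frac ID\Big)\Big(1-\frac{\varepsilon_j}{5D}\Big)\le\Big(2+\frac ID\Big)\theta_D .
\]
This completes the induction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:fixed} and \ref{thm:uniform}}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Apply Theorem \ref{thm:master} with $D=d$. We have $H_d(U)=0$ and $I\le\frac32d$, so
\[
|U|-3^{n-1}=3^{n-1}\delta\le\tfrac76(3\theta_d)^n.
\]
Since $\frac3{5d}\ge2^{-d}$, we have $3\theta_d\le3-2^{-(C_1+1)d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Put $t=n/d$. As $\delta\le2$, we may assume that $t$ exceeds any given absolute constant. Let
\[
k=\lfloor\sqrt t\rfloor,\qquad D=\Big\lfloor\frac{\log_2t}{8C_1}\Big\rfloor .
\]
Choose a uniform point $x$ and an independent uniform $k$-element set $S\subseteq[n]$. Let $V$ be the restriction of $U$ to the subcube $x+\Z_3^S$. Then $\E\,\delta(V)=\delta(U)$ and $\E\,I(V)=\frac knI(U)\le\frac32$.

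The edges of $U$ at $x$ use at most $d$ directions, and each direction contributes at most two edges. So $\deg_V(x)=s$ requires $S$ to contain $r=\lceil s/2\rceil$ of these directions. This has probability at most
\[
\binom dr\Big(\frac kn\Big)^r\le t^{-r/2}\le t^{-s/4}.
\]
Given the subcube, $x$ is uniform in it. For $t\ge\Lambda^8$ we therefore get
\[
\E\,H_D(V)\le\sum_{s>D}\big(\Lambda t^{-1/4}\big)^s\le\sum_{s>D}t^{-s/8}\le t^{-D/8}.
\]
Finally, $2^{-C_1D}\ge t^{-1/8}$. Applying Theorem \ref{thm:master} to $V$ and taking expectations gives
\[
\delta(U)\le4\exp\Big(-\frac{k\,t^{-1/8}}{5D}\Big)+t^{-D/8}.
\]
For large $t$, the first term is at most $\exp(-t^{1/4})$. The second is $\exp(-\Omega(\log^2t))$.
\end{proof}

\section{Size upper bound for saturated sets}\label{sec:sat}

By Proposition \ref{prop:collapse}, Theorem \ref{thm:sat} reduces to a statement about colorings.

\begin{Thm}\label{thm:color}
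Let $g$ be a coloring of $\Z_3^N$ of defect at most $d$. Let $P$ be the set of points lying on at most $d$ rainbow lines, and let $k=\lfloor\frac1{18}(N/d)^{1/18}\rfloor$. Then $|P|\le e^{-k}3^N$.
\end{Thm}

\subsection{Proof strategy}

We show that each $x\in P$ can be reached by many short walks along which new directions appear as monochromatic edges. Such a direction can be named in only $d$ ways, rather than $N$. So there are few such walks in total, and $P$ must be small.

The walks adapt the \emph{proper walks} which Gopalan, Servedio, Tal and Wigderson \cite{GSTW} introduced for Boolean functions. The counting follows their argument and Razborov's proof of the switching lemma \cite{Razborov}.

\begin{Def}[Trails]
Let $x\in\Z_3^N$ and $S\subseteq[N]$. A \emph{trail of order $m$} for $(x,S)$ is a sequence of \emph{records} $(p_1,i_1),\dots,(p_m,i_m)$, with $p_r\in x+\Z_3^S$ and distinct $i_r\in S$, such that for every $r$:
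\begin{enumerate}
\item[(T1)] $p_r$ is an end of a monochromatic $i_r$-edge;
\item[(T2)] $p_1,\dots,p_r$ agree in coordinate $i_r$.
\end{enumerate}
Its \emph{length} is $\sum_{r=1}^md_H(p_r,p_{r+1})$, where $p_{m+1}=x$.
\end{Def}

\begin{Lemma}[Trail lemma]\label{lem:trail}
Suppose that $|S|=5k$ and that no line through $x$ with direction in $S$ is rainbow. Then $(x,S)$ has a trail of order $k$ and length at most $16k$.
\end{Lemma}

We add records one at a time. To insert a record with direction $j$, we may have to translate the earlier records in direction $j$. In the Boolean setting, a sensitive edge survives translation along a direction which is insensitive at both of its ends. Here a monochromatic edge can be destroyed even when the $j$-lines through both of its ends are rainbow, since their slopes may differ. We deal with this by giving each record up to two \emph{keys}. These are directions along which a destroyed edge can be found again.

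\subsection{The local extension lemma}

The next lemma supplies a new record whenever a translation fails because $g$ is not linear.

\begin{Lemma}\label{lem:local}
Let $\{p,p'\}$ be a monochromatic $i$-edge. Let $L$ be a set of directions with $i\notin L$, and let $j\notin L\cup\{i\}$. Suppose that $g$ is linear on $p+\Z_3^L$ and on $p'+\Z_3^L$, with opposite slopes in every direction of $L$. Put
\[
Q=p+\Z_3^{L\cup\{j\}},\qquad Q'=p'+\Z_3^{L\cup\{j\}},
\]
and call $y_j-p_j$ the \emph{level} of a point $y$. If $g$ fails to be linear on at least one of $Q$ and $Q'$, then one of the following holds.
\begin{enumerate}
\item[(a)] $Q$ contains a monochromatic $j$-edge.
\item[(b)] Some level contains both a monochromatic $i$-edge from $Q$ to $Q'$ and an end of a monochromatic $j$-edge of $Q'$.
\item[(c)] For some $l\in L$, the ends of the monochromatic $l$-edges of $Q$, or of those of $Q'$, take all three values in coordinate $l$.
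\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that (a), (b) and (c) all fail.

We first show that if all $j$-lines in one of the two subcubes are rainbow, then $g$ is linear on that subcube. Level $0$ is linear, so otherwise the slopes of the $j$-lines are not all equal. They then fail to be constant along some $l$-line in level $0$, with $l\in L$. For each of the three $j$-lines meeting this $l$-line, one of the other two has the opposite slope and is joined to it by a monochromatic $l$-edge. This gives (c), a contradiction.

Since (a) fails, $g$ is linear on $Q$. Hence it is not linear on $Q'$, and $Q'$ contains a monochromatic $j$-edge. Level $0$ contains the edge $\{p,p'\}$ and (b) fails, so
\begin{equation}\label{eq:one}
\text{no monochromatic $j$-edge of $Q'$ has an end in level $0$.}
\end{equation}
The monochromatic $j$-edge of $Q'$ therefore joins levels $1$ and $-1$. Using the failure of (b) again,
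\begin{equation}\label{eq:two}
\text{no $i$-edge from $Q$ to $Q'$ in level $\pm1$ is monochromatic.}
\end{equation}

Subtract a constant from $g$ so that $g(p+w)=b\cdot w$ on $Q$. Then $g(p'+w)=-b\cdot w$ for $w\in\Z_3^L$. Let $s\in\{\pm1\}$. By \eqref{eq:one} and \eqref{eq:two}, the color of $p'+sb_je_j$ is neither $0$ nor $s$, so it is $-s$. In particular, the $j$-line through $p'$ is rainbow. As $Q'$ has a monochromatic $j$-edge, $L$ is not empty.

Take $l\in L$ and consider $y=p'+sb_je_j-sb_le_l$. Its neighbor in $Q$ has color $s-s=0$. Its neighbor $p'-sb_le_l$ in level $0$ has color $s$. By \eqref{eq:two} and \eqref{eq:one}, $g(y)=-s$. Thus $\{y,\,p'+sb_je_j\}$ is a monochromatic $l$-edge. The edges obtained from $s=1$ and $s=-1$ together cover all three values of coordinate $l$. This gives (c), a contradiction.
\end{proof}

\subsection{Growing the trail}

Fix $x$ and $S$ as in Lemma \ref{lem:trail}.

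\begin{Def}[Keyed trails]
A \emph{keyed trail} is a trail of order $m$ together with the following data. For each $r$ there is a monochromatic $i_r$-edge $\{p_r,p_r'\}$. There are also pairwise disjoint sets $F,L_1,\dots,L_m\subseteq S\setminus\{i_1,\dots,i_m\}$ with $|L_r|\le2$. We call the directions in $F$ \emph{fresh} and those in $L_r$ the \emph{keys} of record $r$. We require:
\begin{enumerate}
\item[(K1)] Every $p_s$ agrees with $x$ on $F$. Every $p_s$ with $s\ne r$ agrees with $x$ on $L_r$. If $|L_r|=1$, then so does $p_r$.
\item[(K2)] $g$ is linear on $p_r+\Z_3^{L_r}$ and on $p_r'+\Z_3^{L_r}$, with opposite slopes in every direction of $L_r$.
\end{enumerate}
Let $\bar p_r$ be $p_r$ with its coordinates in $L_r$ replaced by those of $x$, and let $\bar p_{m+1}=x$. The \emph{reduced length} is $\sum_{r=1}^md_H(\bar p_r,\bar p_{r+1})$.
\end{Def}

Since $d_H(p_r,\bar p_r)\le2$, the length exceeds the reduced length by at most $4m$.

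\begin{Lemma}\label{lem:step}
Given a keyed trail and a fresh direction $j$, there is a keyed trail with fresh set $F\setminus\{j\}$ for which one of the following holds.
\begin{enumerate}
\item The records and the reduced length are unchanged, and $j$ has been added to one key set.
\item The order has grown by one and the reduced length by at most $12$. No direction has become a key, and at most two directions have stopped being keys.
\end{enumerate}
\end{Lemma}

\begin{proof}
Call record $r$ \emph{movable} if both of the following hold:
\begin{itemize}
\item $g$ is linear on $p_r+\Z_3^{L_r\cup\{j\}}$ and on $p_r'+\Z_3^{L_r\cup\{j\}}$;
\item the two slopes in direction $j$ are equal, or $|L_r|=2$.
\end{itemize}
For any $c\in\Z_3$, we \emph{shift} a movable record by $c$ as follows. If the slopes in direction $j$ are equal, add $ce_j$ to $p_r$ and $p_r'$. Otherwise the two slope vectors are $b$ and $-b$, and $|L_r|=2$. In this case choose $w\in\Z_3^{L_r}$ with $b\cdot(ce_j+w)=0$, and add $ce_j+w$ to $p_r$ and $p_r'$.

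In both cases the new edge is monochromatic and (K2) still holds. Condition (K1) holds with $F\setminus\{j\}$ in place of $F$. No coordinate $i_s$ changes, and $\bar p_r$ moves by exactly $ce_j$.

Suppose that all records are movable. The $j$-line through $x$ is not rainbow, so some $q=x+ce_j$ is an end of a monochromatic $j$-edge. Shift all records by $c$ and append $(q,j)$, with no keys. The reduced length grows by at most $1$, so outcome 2 holds.

Otherwise let $r$ be the first record which is not movable. Write $p=p_r$, $p'=p_r'$, $i=i_r$ and $L=L_r$, and define $Q$ and $Q'$ as in Lemma \ref{lem:local}. If $g$ is linear on both $Q$ and $Q'$, then the slopes in direction $j$ are opposite and $|L|\le1$. Adding $j$ to $L$ gives outcome 1.

In the remaining case Lemma \ref{lem:local} applies. We replace record $r$ by two consecutive records without keys, according to which of its conclusions holds.
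\begin{enumerate}
\item[(a)] Let $q\in Q$ be an end of a monochromatic $j$-edge, in level $c$. Shift records $1,\dots,r-1$ by $c$, and use the records $(q,j),(p,i)$.
\item[(b)] Let $c$ be the level given by the lemma. In this level, let $\tilde p\in Q$ be an end of the monochromatic $i$-edge, and let $q\in Q'$ be the end of the monochromatic $j$-edge. Shift records $1,\dots,r-1$ by $c$, and use $(\tilde p,i),(q,j)$.
\item[(c)] Let $q$ be an end of a monochromatic $l$-edge of $Q$ or $Q'$ with $q_l=x_l$. We shift nothing. If $q\in Q$, use $(q,l),(p,i)$.

If $q\in Q'$, use $(\tilde p,i),(q,l)$, where $\tilde p\in p+\Z_3^L$ is an end of a monochromatic $i$-edge and $\tilde p_l=x_l$. Such a point exists. If $|L|=1$, take $\tilde p=p$, which works by (K1). If $|L|=2$, choose $w\in\Z_3^L$ with $w_l=x_l-p_l$ and $b\cdot w=0$, where $b$ is the slope vector on $p+\Z_3^L$. Then $\tilde p=p+w$ works by (K2).
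\end{enumerate}

Condition (T1) holds by construction. We check (T2) for each kind of direction.
\begin{itemize}
\item For $j$ in cases (a) and (b), all points up to the record of $j$ are in level $c$.
\item For $l$ in case (c), all points up to the record of $l$ have $l$-th coordinate $x_l$. For the earlier records this is (K1).
\item For $i$, every new point up to the record of $i$ lies in $Q$, so it agrees with $p$ in coordinate $i$.
\item For any other $i_s$, shifts preserve coordinate $i_s$, and both new points agree with $p$ in that coordinate.
\end{itemize}

Both new points agree with $p$, and with $\bar p_r$, outside the set $L\cup\{i,j\}$, which has at most four elements. This shows that (K1) holds for the remaining keys and fresh directions. It also bounds the reduced length. The distances among the first $r-1$ reduced points are unchanged. Each of the at most two distances which involved $\bar p_r$ grows by at most $4$, and the two new points are at distance at most $4$. So the reduced length grows by at most $12$. Only the directions in $L$ stop being keys, so outcome 2 holds.
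\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trail}]
Start with the empty trail and $F=S$, and apply Lemma \ref{lem:step} repeatedly. When the order is $m$, outcome 2 has occurred $m$ times. At that point there are at most $2m$ keys, and at most $2m$ directions have stopped being keys. So outcome 1 has occurred at most $4m$ times.

Thus at most $5m$ directions have left $F$, and a fresh direction is available whenever $m<k$. Each step uses up a fresh direction, so we reach order $k$. The length is then at most $12k+4k$.
\end{proof}

\subsection{Counting trails}

\begin{proof}[Proof of Theorem \ref{thm:color}]
We may assume $k\ge1$. Then $N\ge(18k)^{18}d$, so $d\le N/2$ and $5k\le N/4$. Count the pairs $(x,S)$ such that $x\in P$, $|S|=5k$, and no line through $x$ with direction in $S$ is rainbow. Each $x\in P$ has at least $N/2$ available directions, so the number of pairs is at least
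\begin{equation}\label{eq:low}
|P|\,\frac{(N/4)^{5k}}{(5k)!}.
\end{equation}

For each pair, take a trail as in Lemma \ref{lem:trail}. We show how to recover $(x,S)$ from a short description. The description begins with the point $p_1$ and the set $S\setminus\{i_1,\dots,i_k\}$, whose $4k$ elements are declared \emph{known}. It continues with a list of instructions of three kinds:
\begin{enumerate}
\item Make known one of the at most $d$ directions in which the current point has a monochromatic edge.
\item Move by $+1$ or $-1$ along the $s$-th known direction, for some $s\le5k$.
\item Do nothing.
\end{enumerate}
At $p_r$, we make $i_r$ known, which is possible by (T1). We then move to $p_{r+1}$. By (T2), the points $p_r$ and $p_{r+1}$ differ only in known directions. At the end, the current point is $x$ and the set of known directions is $S$.

After padding there are $17k$ instructions, exactly $k$ of them of the first kind. So the number of pairs is at most
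\begin{equation}\label{eq:up}
3^N\,\frac{N^{4k}}{(4k)!}\,(10k+2)^{17k}d^k .
\end{equation}
Comparing \eqref{eq:low} with \eqref{eq:up} and using $(5k)!/(4k)!\le(5k)^k$, we get
\[
\frac{|P|}{3^N}\le\Big(4^5\cdot5k\cdot(12k)^{17}\,\frac dN\Big)^k
\le\Big(\frac{5120\cdot12^{17}}{18^{18}}\Big)^k\le e^{-k}.
\]
The last step holds because the fraction is less than $0.29$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sat}]
We may assume $i=1$. Put $N=n-1$. Proposition \ref{prop:collapse} and Theorem \ref{thm:color} give $|U|\le3^N(1+2e^{-k})$. Since $k\ge\frac1{18}(N/d)^{1/18}-1$ and $2e<6$, the theorem follows.
\end{proof}

\section{Conclusions and open problems}

We have shown that for each fixed $d$, a subset of $H(n,3)$ of induced degree at most $d$ exceeds the independence number by at most an exponentially small fraction. When $d$ grows with $n$, this fraction still decays faster than any power of $d/n$. For saturated sets it decays like a stretched exponential in $n/d$.

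None of these bounds matches Proposition \ref{prop:lower}. We expect the construction to have the right order in the exponent, but we have not proved this.

\begin{Conj}
There are absolute constants $C,c>0$ such that every $U\subseteq\Z_3^n$ of induced degree at most $d$ satisfies $|U|\le3^{n-1}(1+Ce^{-cn/d})$.
\end{Conj}

Each of our arguments has a specific loss. In Section \ref{sec:upper} it is the factor $2^{-C_1D}$, which cannot be removed from Theorem \ref{thm:popular}. In Section \ref{sec:sat} it is the cost of naming a known direction at each move. One may also ask for the exact base of the exponential.

\begin{Question}
For fixed $d\ge2$, does every $U\subseteq\Z_3^n$ of induced degree at most $d$ satisfy $|U|\le3^{n-1}+O_d\big(3^{(1-1/d)n}\big)$?
\end{Question}

\begin{thebibliography}{99}

\bibitem{AA} S.~Aaronson and A.~Ambainis. The need for structure in quantum speedups. \emph{Theory of Computing} 10 (2014), 133--166.

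\bibitem{AFGK} S.~Asensio, Y.~Filmus, I.~Garc\'ia-Marco and K.~Knauer. Sensitivity and Hamming graphs. arXiv:2505.08951, 2025.

\bibitem{BLR} M.~Blum, M.~Luby and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. System Sci.} 47 (1993), 549--595.

\bibitem{GK} I.~Garc\'ia-Marco and K.~Knauer. On sensitivity in bipartite Cayley graphs. \emph{J. Combin. Theory Ser. B} 154 (2022), 211--238.

\bibitem{GSTW} P.~Gopalan, R.~Servedio, A.~Tal and A.~Wigderson. Degree and sensitivity: tails of two distributions. arXiv:1604.07432, 2016.

\bibitem{Huang} H.~Huang. Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture. \emph{Ann. of Math.} 190 (2019), 949--955.

\bibitem{KKL} J.~Kahn, G.~Kalai and N.~Linial. The influence of variables on Boolean functions. In \emph{Proc. 29th FOCS} (1988), 68--80.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

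\bibitem{Popova} E.~Popova. On the minimum possible maximum degree of induced subgraphs of product graphs. arXiv:2609.32903, 2026.

\bibitem{PT} A.~Potechin and H.~Y.~Tsang. On induced subgraphs of $H(n,3)$ with maximum degree $1$. \emph{Discrete Math. Theor. Comput. Sci.} 28:2 (2026). arXiv:2405.15004.

\bibitem{Razborov} A.~Razborov. Bounded arithmetic and lower bounds in Boolean complexity. In \emph{Feasible Mathematics II}, Birkh\"auser, 1995, 344--386.

\bibitem{Tandya} V.~Tandya. An induced subgraph of the Hamming graph with maximum degree 1. arXiv:2107.13816, 2021.

\end{thebibliography}
\end{document}
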